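# Sharp volume growth criteria and lifespan estimates for Fujita-type equations on complete Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider doubly nonlinear diffusion equations, fractional heat equations and damped wave equations with source $u^p\mu(u)$ on an arbitrary complete Riemannian manifold. We prove that the divergence of one integral, formed from $\mu$ and the volumes of concentric balls, forces finite-time blow-up. No curvature bound, doubling property or heat kernel estimate is assumed. The same integral bounds the lifespan from above. The criterion and the bound are optimal for the fractional heat equation on every manifold of non-negative Ricci curvature, and for doubly nonlinear diffusion on $\mathbb R^n$. We also obtain the volume criterion conjectured by Grigor'yan, Sun and Verbitsky for the Lane–Emden inequality, for all powers $(-\Delta)^\alpha$ with $0<\alpha\le1$.

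**AMS Classification (2020)** 58J35, 35B44, 35B33, 35K65, 35R11, 35L71

## 1. Introduction

Let $M$ be a connected, non-compact, complete Riemannian manifold without boundary. This paper concerns the Cauchy problems for

$$u_t-\Delta_q u^m=f(u),\tag{1.1}$$

$$u_t+(-\Delta)^\alpha u=f(u),\tag{1.2}$$

$$u_{tt}+u_t+(-\Delta)^\alpha u=f(|u|),\tag{1.3}$$

where $m>0$, $q>1$, $0<\alpha\le1$ and $f(z)=z^p\mu(z)$. Equation (1.1) includes the heat, porous medium, fast diffusion and $q$-Laplace equations. Our aim is to identify the volume growth of $M$ that rules out global solutions (Theorem 2.2) and to estimate the lifespan (Theorems 2.4 and 2.5). We first fix the notation and review earlier work.

### 1.1. Notation

Fix $o\in M$. Let $B(r)$ be the geodesic ball with centre $o$ and radius $r$, and let $V(r)$ be its volume. We write

$$\Delta_qw=\operatorname{div}(|\nabla w|^{q-2}\nabla w),\qquad A=(-\Delta)^\alpha,\qquad P_t=e^{t\Delta},\qquad Q_t=e^{-tA},$$

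where $A$ is defined by the spectral theorem. Both semigroups are symmetric and sub-Markovian. The order $\kappa$ and the degeneracy $D$ are

$$(\kappa,D)=\big(q,\ m(q-1)-1\big)\ \text{ for (1.1)},\qquad(\kappa,D)=(2\alpha,0)\ \text{ for (1.2) and (1.3)}.$$

Throughout, $p>\max\{1,1+D\}$, the function $\mu:(0,\infty)\to(0,\infty)$ is continuous and non-decreasing, and $f(0)=0$. The choice $\mu\equiv1$ is allowed. The data carry a factor $\varepsilon\in(0,1]$. Constants, including those implicit in $\lesssim$ and $\approx$, are independent of $\varepsilon$, of the radii and of the solution. We put $p'=p/(p-1)$.

### 1.2. Power nonlinearities and volume growth

On $\mathbb R^n$ with $\mu\equiv1$, the critical exponent is $1+D+\kappa/n$. See [6, 14] for the heat equation, [23] for (1.2), [7] for the porous medium and $q$-Laplace equations, and [24, 27] for the classical damped wave equation.

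Zhang [26] extended Fujita's theorem to manifolds satisfying additional geometric hypotheses. Mastrolia, Monticelli and Punzo [18] removed these hypotheses, also for the $q$-Laplacian. For the heat equation their condition is

$$V(r)\lesssim r^{\frac2{p-1}}(\ln r)^{\frac1{p-1}}\quad\text{for all large } r;\tag{1.4}$$

see also [12]. This is a pointwise bound, and it does not cover further iterated logarithms or irregular growth. For hyperbolic problems on manifolds, the nonexistence results of [20] use curvature assumptions.

For the stationary inequality $\Delta u+u^p\le0$, Grigor'yan and Sun [8] found the analogue of (1.4). Grigor'yan, Sun and Verbitsky [9] conjectured that

$$\int^\infty\frac{r^{2p-1}}{V(r)^{p-1}}\,dr=\infty\tag{1.5}$$

excludes positive solutions on every complete manifold. Gu, Hao, Huang and Sun [11] proved the corresponding statement on weighted graphs by decomposing flows into paths. The parabolic counterpart of the conjecture is that (1.4) can be replaced by $\int^\infty rV(r)^{1-p}\,dr=\infty$.

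### 1.3. Moduli of continuity at the critical power

On $\mathbb R^n$, at the critical power, global existence is decided by the Dini integral $\int_0\mu(z)z^{-1}dz$. See [14, 16] for heat equations and [5] for damped waves.

Chen and Girardi [3] established this for fractional evolution equations, together with matching lifespan bounds. Their argument builds on [4, 5, 13]. Non-compactly supported weights and Jensen's inequality give a superlinear inequality for a functional $Y$ of the scale. They freeze $\mu$ at the size of the free solution and sum the decrements of $Y^{1-p}$ over all scales. This is the idea used here, with the geometry of $M$ entering the sum together with $\mu$.

### 1.4. Main purposes of this paper

We ask whether an integral condition on the volume, with no other geometric information, forces blow-up for (1.1)–(1.3). Define

$$\mathcal H(R,\ell)=\int_1^R r^{\kappa-1}V(r)^{1+D-p}\,\mu\Big(\frac{\ell}{V(r)}\Big)dr,\qquad \tau_\varepsilon(R)=\sup_{1\le r\le R}r^\kappa\Big(\frac{V(r)}\varepsilon\Big)^{D}.\tag{1.6}$$

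We show that there is no global solution if $\mathcal H(\infty,\ell)=\infty$ for all $\ell>0$. Moreover, the lifespan is at most $\tau_\varepsilon(R)$ once $\mathcal H(R,\theta\varepsilon)$ exceeds $C\varepsilon^{1+D-p}$.

The Laplacian with a pure power is the case nearest to [11], and it may also be accessible by the method of that paper. To our knowledge, no such criterion was available on general manifolds for nonlinear diffusion, for fractional Laplacians or for damped waves.

Section 2 states the results, and Section 3 proves existence and the lower bounds. Section 4 treats blow-up for (1.1). Section 5 treats (1.2), (1.3) and the stationary problem.

### 1.5. Difficulties in the test function method

The test functions of [3] satisfy $|A\varphi|\lesssim\varphi$ and are rescaled by dilations. On $M$ there are no dilations, and only the gradient of the distance function is controlled. We deal with this in three ways.

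- For (1.1), we estimate the flux through a space-time shell by the integral of $f(u)$ over a slightly larger shell. This needs only Lipschitz cut-off functions.
- For (1.2), we use a weight formed from the solution and the free solution. The volume then enters through a lower bound for the heat flow which looks back to earlier scales (Lemma 5.2).
- For (1.3), where solutions may change sign, a Gaussian average in time produces a supersolution of an equation of type (1.2).

## 2. Main results

### 2.1. On the critical volume growth

For (1.1) and (1.2) we take $0\le u_0\in L^1_{\rm loc}$ with $u_0\not\equiv0$. For (1.3) we take $u_0,u_1\in L^2$, not both zero, with $u_0\ge0$ and $u_0+2u_1\ge0$.

**Definition 2.1.** Let $0<T\le\infty$.

(a) A *supersolution of* (1.1) on $[0,T)$ is a function $u\ge0$ with $u^m\in L^q_{\rm loc}([0,T);W^{1,q}_{\rm loc})$ and $f(u)\in L^1_{\rm loc}([0,T)\times M)$ such that

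$$\iint f(u)\varphi+\varepsilon\int u_0\varphi(0)\le\iint\big(-u\varphi_t+|\nabla u^m|^{q-2}\nabla u^m\cdot\nabla\varphi\big).\tag{2.1}$$

Here $\varphi\ge0$ is any bounded function with compact support in $[0,T)\times M$, $\varphi_t\in L^\infty$ and $\nabla\varphi\in L^q$.

(b) A *supersolution of* (1.2) on $[0,T)$ is a measurable function $u\ge0$, finite a.e., such that

$$u(t)\ge\varepsilon Q_tu_0+\int_0^tQ_{t-s}f(u(s))\,ds\quad\text{a.e.}\tag{2.2}$$

(c) A *weak solution of* (1.3) on $[0,T)$ is a real function $u\in C([0,T);L^2)$ with $f(|u|)\in L^1_{\rm loc}([0,T);L^1+L^2)$ such that

$$\iint u\big((\rho''-\rho')\phi+\rho A\phi\big)=\iint f(|u|)\rho\phi+\varepsilon\int\big((u_0+u_1)\rho(0)-u_0\rho'(0)\big)\phi\tag{2.3}$$

for all $\rho\in C_c^2([0,T))$ and $\phi\in\operatorname{Dom}(A)\cap L^\infty$.

In each case the *lifespan* $T_\varepsilon$ is the supremum of the $T$ for which such a function exists.

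Non-negative solutions of (1.1) and (1.2) are in particular supersolutions. The existence results concern the following two settings.

- **(S1)** The equation is (1.2), $\operatorname{Ric}\ge0$, and $u_0$ is bounded with compact support.
- **(S2)** The equation is (1.1), $M=\mathbb R^n$, $q+nD>0$, and $u_0\le\mathcal B(1,\cdot)$ for some Barenblatt solution $\mathcal B$ of $v_t=\Delta_qv^m$.

**Theorem 2.1.** *Assume (S1) or (S2). If $\mathcal H(\infty,\ell)<\infty$ for some $\ell>0$, then a global supersolution exists for all small $\varepsilon$. In case (S1) there is a global bounded solution.*

Our main result holds on every $M$.

**Theorem 2.2.** *Consider any of (1.1), (1.2), (1.3). If $\mathcal H(\infty,\ell)=\infty$ for every $\ell>0$, then $T_\varepsilon<\infty$ for all the data above. For $\mu\equiv1$ the hypothesis reads*

$$\int^\infty\frac{r^{\kappa-1}}{V(r)^{p-1-D}}\,dr=\infty.$$

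**Remark 2.1.** If $\mu(2z)\lesssim\mu(z)$ near $0$, it suffices to check $\ell=1$. In (S1) and (S2), Theorems 2.1 and 2.2 give a necessary and sufficient condition. We claim no converse on arbitrary manifolds, and we prove no existence result for (1.3). On $\mathbb R^n$ with $n\le2$ and $\alpha=1$, the criterion for (1.3) is optimal by [5].

**Theorem 2.3.** *Let $0<\alpha\le1$, $p>1$ and $\int^\infty r^{2\alpha p-1}V(r)^{1-p}dr=\infty$. If $u\ge0$ is measurable, finite a.e., and satisfies $u\ge\int_0^\infty Q_t(u^p)\,dt$, then $u=0$ a.e.*

For $\alpha=1$, the maximum principle on an exhaustion of $M$ shows that every non-negative classical solution of $\Delta u+u^p\le0$ satisfies this inequality. Thus (1.5) excludes positive solutions.

### 2.2. On the sharp estimates of the lifespan

**Theorem 2.4.** *Assume (S1) or (S2). There are $c,\Theta>0$ such that, for $R\ge2$,*

$$\mathcal H(R,\Theta\varepsilon)\le c\,\varepsilon^{1+D-p}\quad\Longrightarrow\quad T_\varepsilon\ge c\,\tau_\varepsilon(R).$$

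**Theorem 2.5.** *Consider any of (1.1), (1.2), (1.3) on an arbitrary $M$. There are $C,\theta>0$ such that, for $R\ge1$,*

$$T_\varepsilon>\tau_\varepsilon(R)\quad\Longrightarrow\quad\mathcal H(R,\theta\varepsilon)\le C\varepsilon^{1+D-p}.\tag{2.4}$$

Theorem 2.2 follows from (2.4) by letting $R\to\infty$.

### 2.3. Some examples

Let $\ln^{[j]}$ and $\exp^{[j]}$ denote the $j$-fold iterates.

**Example 2.1.** Let $\mu\equiv1$, $d>0$ and $p=1+D+\kappa/d>1$. Suppose that, for some $l\ge0$ and all large $r$,

$$V(r)\lesssim r^d\prod_{j=1}^l(\ln^{[j]}r)^{d/\kappa}.$$

Then $\mathcal H(R,\ell)\gtrsim\ln^{[l+1]}R$ for large $R$, so $T_\varepsilon\le\exp^{[l+1]}(C\varepsilon^{-\kappa/d})$. For the heat equation, $l=1$ is condition (1.4), and $l\ge2$ lies beyond it.

**Example 2.2.** Let $M=\mathbb R^n$ and $p=1+D+\kappa/n>1$. Then

$$\mathcal H(R,\ell)=c\int_{\ell/V(R)}^{\ell/V(1)}\frac{\mu(z)}z\,dz.$$

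Hence the Dini condition is also the exact threshold for (1.1). If $\mu(z)=(\ln\frac1z)^{-\gamma}$ near $0$, with $0\le\gamma<1$, then in (S1) and (S2) we have $\ln T_\varepsilon\approx\varepsilon^{-\frac{\kappa}{n(1-\gamma)}}$ for small $\varepsilon$.

## 3. Existence results and lower bounds for the lifespan

### 3.1. Plan of the proof

As in [25], we multiply a free solution by a slowly growing factor. Put $\omega=2\alpha$ in (S1) and $\omega=q+nD$ in (S2). We need a solution $v$ of the unforced equation with $v(0)\ge u_0$ and

$$\|v(s)\|_\infty\le b(s):=\frac K{V(\max\{1,s^{1/\omega}\})}.\tag{3.1}$$

In (S2) take $v(s)=\mathcal B(1+s)$, whose supremum is a constant times $(1+s)^{-n/\omega}$.

In (S1) take $v(s)=Q_su_0$. By [17], the heat kernel at $(s,x,y)$ is at most $C/\operatorname{vol}B(x,\sqrt s)$. With the Bishop–Gromov inequality this gives (3.1) for $\alpha=1$.

For $\alpha<1$ we have $Q_s=\mathbb E\,P_{s^{1/\alpha}S}$, where $S$ is a positive $\alpha$-stable random variable. By Bishop–Gromov, replacing $s^{1/\alpha}$ with $s^{1/\alpha}S$ in the bound for the heat flow costs at most a factor $\max\{1,S^{-n/2}\}$, where $n=\dim M$. This factor has finite expectation, so (3.1) follows.

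### 3.2. Proofs of Theorems 2.1 and 2.4

Define

$$g(s)=1+2^{p-D}\varepsilon^{p-1-D}\int_0^sb^{p-1}\mu(2\varepsilon b)\,ds',\qquad t(s)=\int_0^s(\varepsilon g)^{-D}ds',$$

and set $\bar u(t(s),x)=\varepsilon g(s)v(s,x)$. By homogeneity, $\bar u$ solves the unforced equation with the additional source $(\varepsilon g)^D\varepsilon g'v$. As long as $g\le2$,

$$f(\bar u)\le\varepsilon v\,g^p(\varepsilon b)^{p-1}\mu(2\varepsilon b)\le(\varepsilon g)^D\varepsilon g'v,$$

so $\bar u$ is a supersolution.

Substitute $s=r^\omega$. In both settings $ds\approx r^{\kappa-1}V(r)^Ddr$. With $\Theta=2KV(2)/V(1)$ we obtain

$$g(R^\omega)\le1+C\varepsilon^{p-1-D}\mathcal H(R,\Theta\varepsilon),\qquad R\ge2.$$

Here the contribution of $s\le1$ is controlled by $\mathcal H(2,\Theta\varepsilon)$.

Under the hypothesis of Theorem 2.4 with $c$ small, $g\le2$ on $[0,R^\omega]$. Then $t(R^\omega)\approx\varepsilon^{-D}R^\omega\approx\tau_\varepsilon(R)$, which proves that theorem.

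Under the hypothesis of Theorem 2.1, $g\le2$ on $[0,\infty)$ for small $\varepsilon$. In (S1), monotone iteration of the right side of (2.2), started from $0$, converges to a solution below $\bar u$. ∎

## 4. Blow-up and upper bounds for nonlinear diffusion

### 4.1. Strategy of the proof

The integrand of $\mathcal H$ is $r^{\kappa-1}$ times a non-increasing function. This has three consequences, used here and in Section 5.

- The integral over $[2^j,2^{j+1}]$ is at most $C2^{\kappa j}V(2^j)^{1+D-p}\mu(\ell/V(2^j))$.
- We have $\mathcal H(2R,\ell)\le C\mathcal H(R,\ell)$ for $R\ge2$.
- A fixed bounded range of radii contributes at most $C\le C\varepsilon^{1+D-p}$ to (2.4), and may be ignored.

Let $u$ be a supersolution of (1.1) on $[0,T)$. Choose $r_0\ge1$ with $m_0:=\int_{B(r_0)}u_0>0$, and put

$$\eta=\tfrac14\min\{1,p-1\},\qquad\lambda=2^{-\eta},\qquad\nu=\frac p{\max\{1,1+D\}}>1.$$

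For $r\ge2r_0$ define

$$V=V(r),\qquad H=\frac\varepsilon V,\qquad\tau=r^qH^{-D},\qquad\xi(t,x)=\max\Big\{\frac{d(o,x)}r,\frac t\tau\Big\}.$$

Thus $H$ is the height of a mass $\varepsilon$ spread over $B(r)$, and $\tau$ is the corresponding diffusion time. Assuming $\tau<T$, set

$$y_r(\sigma)=m_0+\frac1\varepsilon\iint_{\{\xi<\sigma\}}f(u)\quad(\lambda\le\sigma\le1),\qquad b_r=\tau H^{p-1}\mu(\theta H).$$

For a suitable $\theta>0$ we shall prove

$$b_r\le C\big(y_r(\lambda)^{1-\nu}-y_r(1)^{1-\nu}\big).\tag{4.1}$$

This takes the place of the differential inequality for $Y^{1-p}$ in [3]. It telescopes along nested cylinders.

### 4.2. The flux through a shell

Testing with a negative power of the solution is classical; see [19]. We do so only on a shell, so that an increment of $y_r$ appears on the right side.

**Lemma 4.1.** *Let $\theta,h>0$ and $\lambda\le\sigma<\sigma+3h\le1$. Define $X>0$ by*

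$$X^p=\theta^p+\frac{y_r(\sigma+3h)-y_r(\sigma)}{b_r}.$$

*Then $y_r(\sigma)\le C_0h^{-q}(X+X^{1+D})$, where $C_0$ depends only on $m,q,p$.*

*Proof.* The shell $\Sigma=\{\sigma\le\xi<\sigma+3h\}$ has measure at most $V\tau$. Since $u^p\le(\theta H)^p+f(u)/\mu(\theta H)$, Hölder's inequality gives

$$\iint_\Sigma u^k\le V\tau(HX)^k,\qquad0<k\le p.\tag{4.2}$$

Put $w=u^m$ and $\delta=(HX)^m$, and define $\beta>0$ by $m(q-1)(1+\beta)=p$. The choice of $\tau$ gives

$$r^{-q}V\tau\,\delta^{q-1}=\varepsilon X^{1+D}.\tag{4.3}$$

Take two piecewise linear functions of $\xi$ with slopes at most $1/h$. The first, $\chi$, equals $1$ for $\xi\le\sigma+h$ and $0$ for $\xi\ge\sigma+2h$. The second, $\zeta$, equals $1$ for $\sigma+h\le\xi\le\sigma+2h$ and vanishes outside $\Sigma$. By completeness both have compact support.

We first test with $(w+\delta)^{-\beta}\zeta^q$. Let $\Psi(z)=\int_0^z(s^m+\delta)^{-\beta}ds$, which is concave and at most $\delta^{-\beta}z$. We claim that

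$$\beta\iint\frac{|\nabla w|^q\zeta^q}{(w+\delta)^{1+\beta}}\le\iint\Psi(u)|\partial_t\zeta^q|+q\iint\frac{|\nabla w|^{q-1}\zeta^{q-1}|\nabla\zeta|}{(w+\delta)^\beta}.\tag{4.4}$$

We justify this as in [1]. Let $\vartheta(t)\ge0$ be smooth, non-decreasing and zero near $t=0$, and put $\psi=(w+\delta)^{-\beta}\zeta^q\vartheta$. Insert $\varphi(t)=s^{-1}\int_t^{t+s}\psi$ in (2.1), with $s>0$ small. By concavity of $\Psi$,

$$-\iint u\varphi_t=\iint\frac{u(t)-u(t-s)}s\,\psi\le\iint\frac{\Psi(u(t))-\Psi(u(t-s))}s\,\zeta^q\vartheta.$$

As $s\to0$, the right side tends to $-\iint\Psi(u)\partial_t(\zeta^q\vartheta)$, and $\nabla\varphi\to\nabla\psi$ in $L^q$. The terms containing $\vartheta'$ and $f(u)$ have the favourable sign. Dropping them and letting $\vartheta\uparrow1$ gives (4.4).

Young's inequality, (4.2) and (4.3) now yield

$$I:=\iint\frac{|\nabla w|^q\zeta^q}{(w+\delta)^{1+\beta}}\lesssim\delta^{-\beta}\iint_\Sigma\Big(\frac u{h\tau}+\frac{(w+\delta)^{q-1}}{(hr)^q}\Big)\lesssim\delta^{-\beta}h^{-q}\varepsilon(X+X^{1+D}).$$

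By the choice of $\beta$, we also have

$$J:=r^{-q}\iint_\Sigma(w+\delta)^{(1+\beta)(q-1)}\lesssim\delta^{\beta(q-1)}\varepsilon X^{1+D}.$$

Finally take $\varphi=\chi$ in (2.1). We have $\chi(0,\cdot)=1$ on $B(r_0)$, and $\zeta=1$ wherever $\nabla\chi\ne0$. By Hölder's inequality,

$$\varepsilon y_r(\sigma)\le\frac1{h\tau}\iint_\Sigma u+\frac1hI^{\frac{q-1}q}J^{\frac1q}\lesssim h^{-q}\varepsilon(X+X^{1+D}),$$

because the powers of $\delta$ cancel. ∎

### 4.3. Proof of Theorem 2.5 for (1.1)

*Step 1: proof of (4.1).* We use a doubling iteration, related to those in [15]. Write $y=y_r$. Let $h_i=h_02^{-i(\nu-1)/(q\nu)}$ for $i\ge0$, with $h_0$ fixed by $3\sum_ih_i=1-\lambda$. Put $\sigma_0=\lambda$ and $\sigma_{i+1}=\sigma_i+3h_i$.

Suppose that $y(\sigma_i)\ge2^iy(\lambda)$, which is true for $i=0$. Then

$$z:=h_i^qy(\sigma_i)\ge h_0^q2^{i/\nu}y(\lambda)\ge h_0^qm_0.$$

Since $z$ is bounded below, Lemma 4.1 gives $X\ge c_1z^{\nu/p}$, with $c_1>0$ independent of $\theta$ and $i$. Fix $\theta=\frac12c_1(h_0^qm_0)^{\nu/p}$. Then $\theta\le X/2$, so $X^p-\theta^p\ge X^p/2$. Consequently

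$$y(\sigma_{i+1})-y(\sigma_i)\ge2^iZ\,y(\lambda),\qquad Z:=\tfrac12c_1^ph_0^{q\nu}\,b_r\,y(\lambda)^{\nu-1}.\tag{4.5}$$

If $Z\ge1$, induction gives $y(\sigma_i)\ge2^iy(\lambda)$ for all $i$, contradicting $y(1)<\infty$. Hence $Z<1$. The case $i=0$ of (4.5) gives $y(1)\ge(1+Z)y(\lambda)$, and so

$$y(\lambda)^{1-\nu}-y(1)^{1-\nu}\ge\big(1-(1+Z)^{1-\nu}\big)y(\lambda)^{1-\nu}\gtrsim Z\,y(\lambda)^{1-\nu}\approx b_r.$$

*Step 2: summation over scales.* Let $T>\tau_\varepsilon(R)$, and consider the integers $j$ with $2r_0\le2^j\le R$. Write $V_j,\tau_j,b_j$ for the quantities at $r=2^j$. Call $j$ a *record* if $2^{-\eta j}\tau_j\ge2^{-\eta i}\tau_i$ for all $i\le j$ in this range.

If $i<j$ and $j$ is a record, then $\tau_i\le\lambda\tau_j$ and $2^i\le\lambda2^j$. Hence $y_{2^i}(1)\le y_{2^j}(\lambda)$. Therefore (4.1) telescopes along the records:

$$\sum_{j\text{ record}}b_j\le Cm_0^{1-\nu}.\tag{4.6}$$

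If $D\ge0$, every $j$ is a record. Suppose $-1<D<0$, and fix $j$. Choose $i\le j$ maximizing $2^{-\eta i}\tau_i$. Then $i$ is a record and $\tau_j\le2^{\eta(j-i)}\tau_i$. It follows that

$$V_j/V_i\ge(V_j/V_i)^{|D|}\ge2^{(q-\eta)(j-i)}\ge2^{3(j-i)/4}.$$

Since $\mu$ is non-decreasing,

$$\frac{b_j}{b_i}\le\frac{\tau_j}{\tau_i}\Big(\frac{V_j}{V_i}\Big)^{1-p}\le2^{-\eta(j-i)}.$$

In both cases, then, the sum of all the $b_j$ is at most a constant times the sum in (4.6). Since

$$b_j=\varepsilon^{p-1-D}\,2^{qj}V_j^{1+D-p}\mu(\theta\varepsilon/V_j),$$

this proves (2.4). ∎

## 5. Blow-up and upper bounds for non-local and hyperbolic equations

### 5.1. Strategy of the proofs

Here the role of $Y^{1-p}$ is played by $\int v^pu^{1-p}$, where $v$ is the free solution. Jensen's inequality makes this quantity non-increasing, and its total decrease bounds $\iint f(v)$. The next lemma is an integrated version of a necessary condition of Brezis and Cabré [2]; see [10] for non-local operators.

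**Lemma 5.1.** *Let $T<\infty$ and $0\le v_0,h\in L^1(M)$, and put $v(t)=Q_tv_0+\int_0^tQ_sh\,ds$. Suppose that $u,F\ge0$ are measurable, that $u$ is finite a.e., and that $u\ge v+\int_0^tQ_{t-s}F(s)\,ds$ on $(0,T)\times M$. Then, with the convention $0/0=0$,*

$$(p-1)\int_0^T\!\!\int\Big(\frac vu\Big)^pF\le\|v_0\|_1+T\|h\|_1.$$

*Proof.* By monotone convergence we may assume that $F$ is bounded with compact support. We may then replace $u$ by the smaller function $w=v+\int_0^tQ_{t-s}F\,ds$.

On the cone $0\le v\le w$, the function $\Phi(v,w)=v^pw^{1-p}$ is convex, homogeneous of degree one and Lipschitz, and $\Phi\le v$. In particular it is subadditive. Jensen's inequality gives $\Phi(Q_\delta v,Q_\delta w)\le Q_\delta\Phi(v,w)$.

Set $E(t)=\int\Phi(v(t),w(t))$. These properties and the Duhamel formula show that $E(t)-t\|h\|_1$ is non-increasing. At a Lebesgue point $t$ of $F:(0,T)\to L^1$,

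$$(v,w)(t+\delta)=Q_\delta\big[(v,w)(t)+\delta(h,h+F(t))\big]+o(\delta)\quad\text{in }L^1.$$

Hence

$$E(t+\delta)\le\int\Phi\big(v(t),w(t)+\delta F(t)\big)+\delta\|h\|_1+o(\delta).$$

By dominated convergence, $E'-\|h\|_1\le-(p-1)\int(v/w)^pF$ for a.e. $t$. Integrate this, using the monotonicity above, $E\ge0$ and $E(0)=\|v_0\|_1$. ∎

### 5.2. Lower bounds for the heat flow and its fractional versions

Let $a$ be a bounded probability density supported in $B(r_0)$. For $i\in\mathbb Z$ put

$$N_i=\|P_{4^i}a\|_p^{p'},\qquad k=\frac{p+1}{p-1}.$$

The number $N_i$ measures the height of the heat flow at time $4^i$. The next lemma shows that either $N_j\gtrsim1/V(2^j)$, or the height was much larger at an earlier time. Its proof is a localized $L^\gamma$ version of Nash's moment argument [21].

**Lemma 5.2.** *There is $c=c(p)>0$ with the following property. If $2^j\ge2r_0$, then for some $i\le j$,*

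$$N_i\ge\frac{c\,4^{k(j-i)}}{V(2^j)}.$$

*Proof.* Let $r=2^j$, $V=V(r)$, $v=P_ta$ and

$$\Lambda=\sup_{i\le j}4^{-k(j-i)}VN_i.$$

Put $\gamma=1+\frac1{2k}$, so that $1<\gamma<\min\{2,p\}$. Since $\int v\le1$, Hölder's inequality gives

$$\int v(4^i)^\gamma\le N_i^{\gamma-1},\qquad\int_{B(r)}v^{2-\gamma}\le V^{\gamma-1}.$$

We also have

$$\gamma(\gamma-1)\int_{4^i}^\infty\!\!\int v^{\gamma-2}|\nabla v|^2\le\int v(4^i)^\gamma.$$

To see this, differentiate $\int[(v+\delta)^\gamma-\delta^\gamma-\gamma\delta^{\gamma-1}v]$ in time and let $\delta\to0$. The integrand lies between $0$ and $v^\gamma$.

Let $\chi$ be a Lipschitz cut-off equal to $1$ on $B(r/2)$ and to $0$ outside $B(r)$, with $0\le\chi\le1$ and $|\nabla\chi|\le2/r$. Then

$$1=\int\chi\,v(r^2)+\sum_{i<j}\int_{4^i}^{4^{i+1}}\!\!\int\nabla\chi\cdot\nabla v.$$

The first term is at most $(VN_j)^{1/p'}\le\Lambda^{1/p'}$. By Cauchy–Schwarz and the three bounds above, the $i$-th term of the sum is at most

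$$C2^{-(j-i)}(VN_i)^{\frac{\gamma-1}2}\le C2^{-\frac{j-i}2}\Lambda^{\frac{\gamma-1}2}.$$

Thus $1\le\Lambda^{1/p'}+C\Lambda^{(\gamma-1)/2}$, which bounds $\Lambda$ from below. ∎

To pass to $A$ we use Stein's theorem [22]: a symmetric sub-Markovian semigroup is bounded analytic on $L^p$ for $1<p<\infty$. In particular $\|\Delta P_s\|_{p\to p}\le C/s$. Let $R_t=(1+tA)^{-1}$.

**Lemma 5.3.** *There are $c_*\in(0,1]$ and $C>0$ such that, for all $s>0$,*

$$\|P_sa\|_p\le2\|Q_ta\|_p\quad(t\le c_*s^\alpha),\qquad\|P_sa\|_p\le C\|R_tR_{t'}a\|_p\quad(t,t'\le4s^\alpha).$$

*Proof.* By Stein's theorem, $\|(1-P_\sigma)P_s\|_{p\to p}\le\min\{2,C\sigma/s\}$. For $\alpha<1$ we have $A=c_\alpha\int_0^\infty(1-P_\sigma)\sigma^{-1-\alpha}d\sigma$. Hence $\|AP_s\|_{p\to p}\le Ks^{-\alpha}$ for every $\alpha\in(0,1]$, and

$$\|A^lP_s\|_{p\to p}=\|(AP_{s/l})^l\|_{p\to p}\le(Kls^{-\alpha})^l.$$

If $eKts^{-\alpha}\le\frac12$, the series $\sum_lt^lA^lP_s/l!$ converges on $L^p$ and has norm at most $2$. By the spectral theorem it maps $Q_ta$ to $P_sa$, which gives the first inequality.

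For the second, the operator $(1+tA)(1+t'A)P_s$ is uniformly bounded on $L^p$ and maps $R_tR_{t'}a$ to $P_sa$. ∎

### 5.3. Proofs of Theorem 2.5 for (1.2) and of Theorem 2.3

For later use we prove a version that is uniform in $\mu$.

**Proposition 5.1.** *Let $u_0\ge0$, $u_0\not\equiv0$. There are $r_1,\theta,C>0$ with the following property. If $\mu\ge0$ is any non-decreasing function and (2.2) has a solution on $[0,T)$ which is finite a.e., then*

$$\int_{r_1}^Rr^{2\alpha-1}V(r)^{1-p}\mu\Big(\frac{\theta\varepsilon}{V(r)}\Big)dr\le C\varepsilon^{1-p}\qquad\text{for }r_1\le R\le T^{1/(2\alpha)}.$$

*Proof.* We may assume $T<\infty$. Choose $a$ as in Section 5.2 and $m_0>0$ with $m_0a\le u_0$. Apply Lemma 5.1 with $v_0=\varepsilon m_0a$, $h=0$ and $F=f(u)$. Since $u\ge v$, we have $(v/u)^pf(u)=v^p\mu(u)\ge f(v)$. Therefore

$$\int_0^T\!\!\int f(\varepsilon m_0Q_ta)\le\frac{\varepsilon m_0}{p-1}.\tag{5.1}$$

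Suppose that $w\ge0$, $\int w\le1$ and $\int w^p\ge N^{p-1}$. The set where $w<2^{-1/(p-1)}N$ contributes at most $\frac12N^{p-1}$ to $\int w^p$. Hence, for $\ell>0$,

$$\int f(\ell w)\ge\tfrac12\ell^pN^{p-1}\mu\big(2^{-1/(p-1)}\ell N\big).$$

Let $J=\lfloor\log_2R\rfloor$ and $i\le J$. By Lemma 5.3, this applies to $w=Q_ta$ with $N=2^{-p'}N_i$ whenever $c_*4^{\alpha(i-1)}<t<c_*4^{\alpha i}$. These intervals are disjoint and lie in $(0,T)$. So (5.1) gives

$$\sum_{i\le J}\beta_i\le C\varepsilon^{1-p},\qquad\beta_i:=4^{\alpha i}N_i^{p-1}\mu(\theta_1\varepsilon N_i),$$

with $\theta_1>0$ independent of $\mu$.

Let $r_1$ be the least power of two that is at least $2r_0$. For $r_1\le2^j\le R$, take $i\le j$ from Lemma 5.2. Since $k(p-1)=p+1$ and $\mu$ is non-decreasing,

$$4^{\alpha j}V(2^j)^{1-p}\mu\Big(\frac{c\theta_1\varepsilon}{V(2^j)}\Big)\le C4^{-(j-i)}\beta_i\le C\sum_{l\le j}4^{-(j-l)}\beta_l.$$

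Summing over $j\le J$ proves the proposition. ∎

This proves Theorem 2.5 for (1.2).

*Proof of Theorem 2.3.* Suppose $u\not\equiv0$, and choose $a$ and $m_0>0$ with $m_0a\le u^p/2$. Apply Lemma 5.1 to the time-independent function $u$, with $v_0=0$, $h=m_0a$ and $F=u^p/2$. Dividing by $T$ and letting $T\to\infty$ shows that

$$Ga:=\int_0^\infty Q_ta\,dt\in L^p.$$

Put $t_i=4^{\alpha i}$. We have $0\le tR_ta\le Ga$ for all $t>0$, and

$$t_{i+1}R_{t_{i+1}}a-t_iR_{t_i}a=(t_{i+1}-t_i)R_{t_{i+1}}R_{t_i}a\ge0.$$

Sum over $i$, use the superadditivity of $z^p$, and apply Lemma 5.3. This gives

$$\sum_{i\in\mathbb Z}4^{\alpha pi}N_i^{p-1}\lesssim\|Ga\|_p^p<\infty.$$

By Lemma 5.2, for all large $j$,

$$4^{\alpha pj}V(2^j)^{1-p}\lesssim\sum_{i\le j}4^{-(j-i)}\,4^{\alpha pi}N_i^{p-1}.$$

The left side is therefore summable in $j$, contrary to the hypothesis. ∎

### 5.4. Proof of Theorem 2.5 for (1.3)

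Let $u$ be a weak solution on $[0,T)$. We may assume $8\le T<\infty$. We use a nonlinear version of the classical formula which expresses the heat flow as a Gaussian average of the wave flow. The kernel

$$K(s,t)=(4\pi s)^{-1/2}e^{-(t-s)^2/(4s)}$$

satisfies $K_s=K_{tt}-K_t$ and $K_t(s,0)=\frac12K(s,0)$.

Let $\eta(t)=\eta_0(t/T)^{2p'}$, where $\eta_0$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,\frac12]$ and vanishes on $[\frac34,\infty)$. For $0<s\le T/4$ define

$$U(s)=\int_0^TK(s,t)\eta(t)u(t)\,dt.$$

Then $U$ is $C^1$ with values in $L^2$, and $U(s)\to\varepsilon u_0/2$ as $s\to0$. Taking $\rho=K(s,\cdot)\eta$ in (2.3) gives, weakly against $\operatorname{Dom}(A)\cap L^\infty$,

$$U_s+AU=\int_0^T\big(K\eta f(|u|)-eu\big)dt+\varepsilon K(s,0)\big(\tfrac12u_0+u_1\big),\tag{5.2}$$

where $e=2K_t\eta'+K(\eta''-\eta')$.

*The error term.* The function $e$ vanishes for $t<T/2$, and $|e|\le C(T/s)K\eta^{1/p}$. Since $|u|\le1+(f(|u|)/\mu(1))^{1/p}$, Young's inequality gives

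$$|eu|\le\tfrac12K\eta f(|u|)+C(T/s)^{p'}K\,\mathbf 1_{\{t\ge T/2\}}.$$

For $s\le T/4$, the integral of the last term in $t$ is at most

$$C(T/s)^{p'}e^{-T^2/(64s)}\le C_1e^{-T/32}.$$

*The main term.* Since $\int K\eta\,dt\le1$, the times at which $|u|\ge|U|/2$ contribute at least $|U|/2$ to $\int K\eta|u|\,dt$. Jensen's inequality for $z^p$ on this set of times gives

$$\int K\eta f(|u|)\,dt\ge f(|U|/2).$$

*Reduction to (2.2).* Test (5.2) at time $\sigma$ with $Q_{s-\sigma}\phi$, where $0\le\phi\in C_c^\infty(M)$, and integrate over $0<\sigma<s$. Put $\omega=C_1Te^{-T/32}$ and $W=U+\omega$. Using $Q_t1\le1$, we obtain

$$W(s)\ge\varepsilon v(s)+\tfrac12\int_0^sQ_{s-\sigma}f(|U|/2)\,d\sigma,$$

where

$$v(s)=\tfrac12Q_su_0+\int_0^sK(\sigma,0)\,Q_{s-\sigma}\big(\tfrac12u_0+u_1\big)d\sigma.$$

By the assumptions on the data, $v(1)$ is non-negative and not identically zero, and $v(1+s)\ge Q_sv(1)$. Also $W\ge0$, and $|U|\ge W/2$ wherever $W\ge2\omega$. Hence $W(1+\cdot)$ satisfies (2.2) on $[0,T/4-1)$, with datum $\varepsilon v(1)$ and with $\mu$ replaced by the non-decreasing function

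$$\tilde\mu(z)=\tfrac12\,4^{-p}\mu(z/4)\,\mathbf 1_{\{z\ge2\omega\}}.$$

*Conclusion.* Let $R^{2\alpha}\le T/8$. The constants in Proposition 5.1 do not depend on $\tilde\mu$, and so do not depend on $T$. Thus the radii $r\ge r_1$ with $\theta\varepsilon/V(r)\ge2\omega$ contribute at most $C\varepsilon^{1-p}$ to $\mathcal H(R,\theta\varepsilon/4)$. The radii with $\theta\varepsilon/V(r)<2\omega$ contribute at most

$$CT(\omega/\varepsilon)^{p-1}\mu(\omega)\le C\varepsilon^{1-p},$$

since $\omega$ and $T\omega^{p-1}$ are bounded independently of $T$.

Finally, the inequality $\mathcal H(2R,\ell)\le C\mathcal H(R,\ell)$ extends the estimate to all $R$ with $R^{2\alpha}<T$. This completes the proof of Theorem 2.5, and hence of Theorem 2.2. ∎
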